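\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{restateA}{Theorem~\ref{thm:main} (restated)}
\newtheorem*{restateB}{Theorem~\ref{thm:high} (restated)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bias}{bias}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Shamir's secret sharing and bounded collusion protocols}
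\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Shamir's secret sharing scheme withstands adaptive joint leakage, where every leaked bit is an arbitrary function of $d$ shares and the coalitions are free to overlap.
Over fields of fixed large characteristic~$p$, for almost all evaluation points and every threshold~$t$ linear in the number of parties, the scheme tolerates $(1-\eta)(t/d)\log_2 p$ leaked bits, with $\eta \to 0$ as $p \to \infty$; this matches the trace attack.
For thresholds close to the number~$n$ of parties we also treat prime fields and arbitrary evaluation points, where the tolerable leakage has order $(n/d)\log (n/d)$.
\end{abstract}

\section{Introduction}

A secret sharing scheme distributes a secret among several parties, so that large groups of them can recover it while small groups learn nothing.
This guarantee concerns an adversary who sees a few shares in full.
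It says nothing about an adversary who obtains a little information on \emph{all} of the shares, and schemes which are also secure in this situation are called \emph{leakage resilient}.

The most widely used scheme is due to Shamir~\cite{Shamir}.
It is specified by a finite field~$\F$, a threshold $t \leq n$ and distinct nonzero \emph{evaluation points} $\alpha_1, \dots, \alpha_n \in \F$.
To share a secret $x_0 \in \F$, one picks a uniformly random polynomial~$\phi$ of degree less than~$t$ with $\phi(0) = x_0$, and hands $x_i = \phi(\alpha_i)$ to party~$i$.
Its applications rely on its algebraic structure, so it matters whether this very scheme is leakage resilient.
In this paper we consider that question for adversaries who can examine several shares jointly.

\subsubsection*{Leakage from individual shares}

In the \emph{local} model, introduced by Benhamouda, Degwekar, Ishai and Rabin~\cite{BDIR} and by Goyal and Kumar~\cite{GK}, each party leaks a few bits which depend only on its own share.
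The repair schemes of Guruswami and Wootters~\cite{GW} show that Shamir's scheme is insecure in this model in characteristic two.
Benhamouda et al.\ used Fourier analysis to prove that, over prime fields, it tolerates one bit per share when $t \geq 0.907n$, and they conjectured that any constant rate $t/n$ suffices.

The constant was lowered several times, reaching $0.69$ in the work of Klein and Komargodski~\cite{KK} and $0.668$ in that of Kasser~\cite{Kasser}.
Nguyen~\cite{Nguyen24} brought the Gowers uniformity norms to the problem.
Very recently, list recovery of Reed--Solomon codes led to rapid progress by Sun and Wootters~\cite{SW}, Nguyen~\cite{Nguyen26}, and Zhang, Wang and Kong~\cite{ZWK}.
Local resilience at every positive rate was obtained for random evaluation points in the work cited as [HMSY26] in~\cite{SW}, and a solution of the conjecture has been announced in~\cite{AnyRate}.

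\subsubsection*{Colluding parties}

A much stronger adversary was proposed by Kumar, Meka and Sahai~\cite{KMS}.
A \emph{bounded collusion protocol} with parameters $(d, \mu)$, or \emph{$(d, \mu)$-protocol} for short, runs for $\mu$ rounds.
In each round the adversary picks a coalition of at most~$d$ parties and a Boolean function of their shares, and learns the value of this function.
Both choices may depend on the earlier answers, and a party may belong to any number of coalitions.
The string of $\mu$ answers is the \emph{transcript}.
We say that a scheme is \emph{$\eps$-secure} against a protocol if the distributions of the transcript under any two secrets are within total variation distance~$\eps$.

Kumar, Meka and Sahai, and later Chattopadhyay et al.~\cite{CGGKLMZ}, designed new schemes for this model using lower bounds from multiparty communication complexity.
This left open whether Shamir's scheme is itself secure against such protocols.
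It trivially is when $d\mu < t$, since the adversary then consults fewer than~$t$ shares.
For $d \geq 2$ we know of no earlier result, at any threshold, which covers all protocols with (say) $\mu = n$ rounds.
The closest work on joint leakage from linear schemes is that of Maji et al.~\cite{Maji}, who handle a family of attacks that is fixed before the scheme is drawn at random and has size less than~$|\F|^t$.
The family of all protocols is far larger than this.

\subsubsection*{Our results: how much joint leakage can be tolerated}

In characteristic~$p$ there is a simple attack which reveals the trace of the secret using $\lceil t/d \rceil \lceil \log p \rceil$ bits; see Section~\ref{sec:attacks}.
(Throughout, $\log$ denotes the logarithm in base~$2$.)
Our first main result says that, at every constant rate, no protocol can do substantially better.

\begin{thm} \label{thm:main}
For all $d \geq 1$ and $\rho, \eta \in (0, 1)$ there is $p_0$ such that, for every prime $p \geq p_0$, there are constants $c, K_0 > 0$ with the following property.
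Let $n \geq K_0$ and $\rho n \leq t \leq n$, and let $\F$ be a field of characteristic~$p$ with $|\F| \geq K_0 n$.
Then, for all but a $2^{-n}$ fraction of the choices of evaluation points, Shamir's scheme is $e^{-cn}$-secure against every $(d, \mu)$-protocol with
$$\mu \leq (1 - \eta)\, \frac{t}{d} \log p.$$
\end{thm}

The protocol is allowed to depend on the evaluation points.
Note that the average share may take part in about $(t/n)\log p$ coalitions, which is as large a constant as we like.

Our second main result is restricted to high thresholds.
In exchange it covers prime fields, all evaluation points, and coalitions of unbounded size.

\begin{thm} \label{thm:high}
Let $d, \Delta \geq 1$ be integers and put $m = 2^{-5\Delta - 22}\, n/d$.
Let $\F$ be a finite field of characteristic $p \geq 2^{2\Delta + 6}$, and suppose that $n + 1 - m \leq t \leq n$.
Then, for every choice of evaluation points, Shamir's scheme is $2e^{-m}$-secure against every $(d, \mu)$-protocol with $\mu \leq \Delta n/(4d)$.
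\end{thm}

Over a prime field, with $n/d$ large, we may take $\Delta = \lfloor \frac{1}{10}\log(n/d) \rfloor$.
The scheme then tolerates $\Omega\big((n/d) \log (n/d)\big)$ bits whenever $n - t + 1 \leq 2^{-22} \sqrt{n/d}$, and a rounding attack shows that this is optimal up to the constant factor.
We do not settle the case of prime fields at low rates, nor that of worst-case evaluation points in Theorem~\ref{thm:main}.

Theorem~\ref{thm:high} combines the Fourier argument of~\cite{BDIR} with a count of transcripts, and has a short proof.
Most of the paper is devoted to Theorem~\ref{thm:main}.
As in the recent work on the local model, we use uniformity norms and list recovery of the dual code.
There are two new obstacles.
Overlapping coalitions are correlated through their common shares, so Gowers-uniform leakage functions cannot be discarded.
Moreover, adaptivity lets the leakage functions change from one transcript to another, so each transcript needs an error bound that is essentially relative to its own probability.
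We deal with both by removing the structure of the leakage functions one layer at a time, in a way that keeps them nonnegative.

\section{Preliminaries: codes and uniformity}

This section fixes our notation, states the results we borrow from the literature and describes the two attacks mentioned above.

\subsection{Basic notation and elementary facts}

Let $\F$ have characteristic~$p$ and let $\Tr: \F \to \F_p$ be the trace.
We put $\omega(y) = e^{2\pi i y/p}$ for $y \in \F_p$, and $\langle x, y \rangle = \sum_i x_i y_i$.
The average over a finite set~$X$ is denoted~$\Exp_X$, and $\binom{n}{\leq w} = \sum_{i \leq w} \binom{n}{i}$.
A function is \emph{bounded} if its modulus is at most~$1$.

\subsubsection*{The code of the scheme}

Write $k = t-1$.
The vector of shares is uniformly distributed on a coset of the $k$-dimensional code formed by the sharings of zero.
For $N \subseteq [n]$ with $k_N := k - (n - |N|) \geq 0$, let $C_N \subseteq \F^N$ consist of the restrictions to~$N$ of those sharings of zero which vanish outside~$N$.
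We will use two standard facts about Reed--Solomon codes.
\begin{itemize}
    \item[(C1)] Any $k_N$ coordinates of a uniform element of a coset of~$C_N$ are independent and uniform.
    If $N' \subseteq N$ has $k_{N'} \geq 0$ and we condition on the coordinates outside~$N'$, then the remaining ones are uniform on a coset of~$C_{N'}$.
    \item[(C2)] There are nonzero $v_1, \dots, v_n \in \F$ such that
    $C_N^\perp = \{ (v_i \phi(\alpha_i))_{i \in N} : \deg \phi < n-k \}$.
    In particular, a nonzero word of $C_N^\perp$ has fewer than $n-k$ zero coordinates, and thus more than~$k_N$ nonzero ones.
\end{itemize}

\subsubsection*{Transcripts}

Fix a $(d, \mu)$-protocol.
A string $\tau \in \{0, 1\}^\mu$ determines the coalition $\sigma_{\tau, e}$ and the function used in each round~$e$.
Let $f_{\tau, e}: \F^n \to \{0, 1\}$ indicate that this function takes the value~$\tau_e$.
For $U \subseteq [n]$ we write
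$$\Psi_\tau = \prod_{e} f_{\tau, e} \qquad \text{and} \qquad \Psi_\tau^U = \prod_{e:\, \sigma_{\tau, e} \cap U = \emptyset} f_{\tau, e}.$$
Thus $\Psi_\tau$ indicates that the transcript is~$\tau$.
Let $P_{x_0}(\tau)$ be its mean over the sharings of~$x_0$, and let $P(\tau)$ be its mean over~$\F^n$.
To prove $\eps$-security it is enough to show that $\sum_\tau |P_{x_0}(\tau) - P(\tau)| \leq \eps$ for every~$x_0$.

Given an integer~$\Delta$, let $N_\tau$ be the set of parties which belong to $\sigma_{\tau, e}$ for at most $\Delta$ rounds~$e$.

\begin{lem} \label{lem:count}
For every $U \subseteq [n]$ and $x \in \F^n$ we have $\sum_{\tau:\, U \subseteq N_\tau} \Psi_\tau^U(x) \leq 2^{\Delta |U|}$.
\end{lem}

\begin{proof}
Run the protocol on~$x$, but answer with a fair coin whenever the coalition meets~$U$.
Each $\tau$ which contributes to the sum is produced with probability at least $2^{-\Delta |U|}$.
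\end{proof}

\subsubsection*{Two simple lemmas}

Large characteristic enters through the next estimate, a variant of one in~\cite{BDIR}.

\begin{lem} \label{lem:dense}
Let $\chi$ be a nontrivial character of a finite $\F_p$-vector space~$A$.
If $\varphi: A \to [0, 1]$ and $4/p \leq \beta \leq \Exp \varphi$, then $|\Exp \varphi \chi| \leq e^{-\beta^2/16} \Exp \varphi$.
\end{lem}

\begin{proof}
Choose $|z| = 1$ with $|\Exp \varphi \chi| = \Exp \varphi \operatorname{Re}(z\chi)$.
Since $\chi$ is uniform on the $p$-th roots of unity, the set where $|\arg (z\chi)| < \pi\beta/4$ has density at most $\beta/4 + 1/p \leq \beta/2$.
At least half of the mass of~$\varphi$ lies outside this set, where $\operatorname{Re}(z\chi) \leq \cos(\pi\beta/4) \leq 1 - \beta^2/8$.
\end{proof}

We also need a truncated form of inclusion--exclusion.

\begin{lem} \label{lem:interp}
Let $\Sigma$ be a finite set and $w \geq 0$ an integer.
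There are real numbers $(\lambda_S)_{S \subseteq \Sigma}$, vanishing for $|S| > w$, such that $\Lambda := \sum_S |\lambda_S| \leq 2^w \binom{|\Sigma|}{\leq w}$ and
$$\sum_{S \supseteq T} \lambda_S = \one[|T| \leq w] \quad \text{for all } T \subseteq \Sigma, \qquad
\sum_{S \cap T = \emptyset} \lambda_S = \one[T = \emptyset] \quad \text{if } |T| \leq w.$$
\end{lem}

\begin{proof}
Take $\lambda_S = \sum_{R \supseteq S,\, |R| \leq w} (-1)^{|R \setminus S|}$.
The first identity follows by exchanging the sums.
It implies the second, because $\one[S \cap T = \emptyset] = \sum_{T' \subseteq T} (-1)^{|T'|} \one[S \supseteq T']$.
\end{proof}

\subsection{Results from the literature}

\subsubsection*{Uniformity norms}

Write $\partial_h \varphi(x) = \varphi(x+h) \overline{\varphi(x)}$.
The Gowers norms on a finite abelian group are given by $\|\varphi\|_{U^r}^{2^r} = \Exp_{x, h_1, \dots, h_r} \partial_{h_1} \cdots \partial_{h_r} \varphi(x)$.
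The following is the usual generalized von Neumann inequality~\cite{Gowers, GTprimes}.
It is proved by $r$ applications of Cauchy--Schwarz, the $l$-th of which removes~$F_l$.

\begin{lem} \label{lem:cs}
Let $X$ be a coset of a finite abelian group~$C$, and let $H_1, \dots, H_r$ be subgroups of~$C$.
Let $\varphi, F_1, \dots, F_r: X \to \C$ be bounded, with $F_l$ invariant under translation by~$H_l$.
Then
$$\big|\Exp_X \varphi F_1 \cdots F_r\big|^{2^r} \leq \Exp_{x \in X} \Exp_{h_1 \in H_1, \dots, h_r \in H_r} \partial_{h_1} \cdots \partial_{h_r} \varphi(x).$$
\end{lem}

A \emph{polynomial on} an $\F_p$-vector space, such as~$\F^N$, always means a polynomial map to~$\F_p$, with degree measured over~$\F_p$.

\begin{thm}[Inverse theorem~\cite{BTZ, TZ}] \label{thm:inverse}
Let $p > s \geq 1$ with $p$ prime, and let $\zeta_0 > 0$.
There is $\zeta_1 > 0$ such that every bounded function $\varphi$ on a finite $\F_p$-vector space with $\|\varphi\|_{U^{s+1}} \geq \zeta_0$ satisfies $|\Exp \varphi\, \omega(Q)| \geq \zeta_1$ for some polynomial~$Q$ of degree at most~$s$.
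\end{thm}

\subsubsection*{Multilinear forms}

The \emph{bias} of a $j$-linear form $B$ over~$\F_p$ is $\bias(B) = \Exp \omega(B(h_1, \dots, h_j))$.
It equals the probability that $B(h_1, \dots, h_{j-1}, \cdot)$ vanishes identically, and likewise for the other arguments.
Hence the bias cannot decrease when an argument is restricted to a subspace.

\begin{thm} \label{thm:tensors}
The following hold for finite $\F_p$-vector spaces.
\begin{itemize}
    \item[$(i)$] \emph{(Lovett~\cite{Lovett})} If each of $Z_1, \dots, Z_l \subseteq C^r$ is the set of common zeros of a family of $r$-linear forms, then the density of $Z_1 \cap \dots \cap Z_l$ is at least the product of their densities.
    \item[$(ii)$] \emph{(Bhowmick--Lovett~\cite{BL}, Janzer~\cite{Janzer}, Mili\'cevi\'c~\cite{Milicevic})} For $j \geq 2$ and $\zeta > 0$ there is $R = R(p, j, \zeta)$ such that every $j$-linear form of bias at least~$\zeta$ is a sum of at most $R$ products $B'B''$, where $B'$ and $B''$ are multilinear forms in complementary nonempty sets of arguments.
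\end{itemize}
\end{thm}

\subsubsection*{List recovery}

The only property of the evaluation points that we use is the following.

\begin{definition}[Generic points]
Let $L(\kappa, \ell) = \lfloor (8\ell/\kappa)^{8\ell/\kappa} \rfloor$.
The evaluation points are \emph{$(\kappa, \ell_0)$-generic} if, for all $\ell \leq \ell_0$, all $r \geq 1$ and all sets $Y_1, \dots, Y_n \subseteq \F$ of size at most~$\ell$, there are at most $L(\kappa, \ell)$ polynomials $\phi \in \F[X]$ of degree less than~$r$ which satisfy $\phi(\alpha_i) \in Y_i$ for at least $r + \kappa n$ indices~$i$.
\end{definition}

By (C2), for such points and $k_N \geq \kappa n$, a product of sets of size at most~$\ell \leq \ell_0$ contains at most $L(\kappa, \ell)$ words of~$C_N^\perp$.

\begin{thm}[Li--Shagrithaya~\cite{LS}, building on Levi--Mosheiff--Shagrithaya~\cite{LMS}] \label{thm:generic}
For all $\kappa \in (0, 1)$ and $\ell_0$ there is $K_0$ such that, if $n \geq K_0$ and $|\F| \geq K_0 n$, then all but a $2^{-n}$ fraction of the choices of evaluation points are $(\kappa, \ell_0)$-generic.
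\end{thm}

The statement in \cite[Section~4]{LS} is for independent uniform points and fixed $0 < \eps' < R < 1 - \eps$.
It says that the code of rate $R - \eps'$ has at most $(2\ell/\eps)^{2\ell/\eps}$ words agreeing with any given lists in $(R + \eps)n$ places, with failure probability at most $2^{-3n}$ once $n$ and $|\F|/n$ are large.
To get our version, take $\eps = \eps' = \kappa/4$, let $R$ run over the multiples of~$\kappa/4$, and condition on the points being distinct and nonzero, an event of probability at least~$2^{-n}$.

\subsection{Two attacks}
\label{sec:attacks}

By Lagrange interpolation, $x_0 = c_1 x_1 + \dots + c_t x_t$ for fixed coefficients~$c_i$.
Split these $t$ parties into $g = \lceil t/d \rceil$ coalitions, and let $y_l \in \{0, \dots, p-1\}$ be the trace of the part of the sum held by the $l$-th coalition.
Then $\Tr(x_0) \equiv y_1 + \dots + y_g \pmod p$.

The \emph{trace attack} leaks every $y_l$, and so learns $\Tr(x_0)$ from $g \lceil \log p \rceil$ bits.
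The \emph{rounding attack} leaks only $\lfloor 8g y_l/p \rfloor$, at a total cost of $g \lceil \log (8g) \rceil$ bits.
This confines $\Tr(x_0)/p$ to an arc of length $1/8$ modulo~$1$, which is enough to tell a secret of trace~$0$ from one of trace $\lfloor p/2 \rfloor$.
Both are immediate extensions of well-known local attacks (see~\cite{GW, BDIR}), and they give the optimality claims made in the Introduction.

\section{Joint leakage at every constant rate}

\begin{restateA}
Fix $d$, $\rho$, $\eta$ and a sufficiently large prime~$p$.
If $t \geq \rho n$ and both $n$ and $|\F|/n$ are large enough, then for all but a $2^{-n}$ fraction of the evaluation points Shamir's scheme is $e^{-\Omega(n)}$-secure against all $(d, \mu)$-protocols with $\mu \leq (1-\eta)(t/d) \log p$.
\end{restateA}

Throughout this section we use the constants
$$\Delta = \big\lfloor (1 - \eta/2) \log p \big\rfloor, \quad \kappa = \eta\rho/5, \quad s = \lceil 3d\Delta/\kappa \rceil, \quad D = (d+1)^s, \quad \beta = 4/p.$$
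We take $p$ so large that $p > s$, that $\Delta \geq (1-\eta)\log p$, and that $2^\Delta \beta \cdot 8e d\Delta/\kappa \leq 1/2$.
All later constants may depend on these, and $n$ is always assumed to be large.
We also put
$$u = \Big\lfloor \frac{\kappa n}{4d\Delta} \Big\rfloor \qquad \text{and} \qquad \gamma = e^{-\beta^2 u/16}.$$
Thus $\gamma$ is exponentially small in~$n$, and the bound $\binom{n}{u} \leq (en/u)^u$ gives
\begin{equation} \label{eq:mass}
    \beta^u\, 2^{\Delta u} \binom{n}{u} \leq 2^{-u}.
\end{equation}

\subsection{From transcripts to local systems}

After conditioning on the shares which are queried too often, the indicator of a transcript has the following form.

\begin{definition}[Systems]
A \emph{system} $\Psi$ on $N \subseteq [n]$ is a family of at most $\Delta n$ \emph{factors} $f_e: \F^N \to [0, 1]$.
Each factor comes with a \emph{scope} $\sigma_e \subseteq N$ of size at most~$d$, and depends only on the coordinates in its scope.
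Each party lies in $\sigma_e$ for at most $\Delta$ indices~$e$.
We also write $\Psi$ for the function $\prod_e f_e$.
For $U \subseteq N$, the system $\Psi^U$ is obtained by replacing with~$1$ every factor whose scope meets~$U$.
\end{definition}

We grade systems by the kind of information which their factors use.

\begin{definition}[Levels]
For $0 \leq j \leq s$, a \emph{feature of level~$j$} is a polynomial on~$\F^N$ of degree at most~$j$.
For $1 \leq r \leq d$, a feature of level $s+r$ is either a polynomial of degree at most~$s$ or an arbitrary $\F_p$-valued function of at most $r$ coordinates.
A system has \emph{level~$j$ and complexity~$M$} if each factor $f_e$ is a function of at most $M$ features of level~$j$, all depending only on the coordinates in~$\sigma_e$.
\end{definition}

Every $\{0, 1\}$-valued system has level $s+d$ and complexity~$1$, while a system of level~$0$ is constant.
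Neither fixing coordinates nor passing to $\Psi^U$ increases the level or the complexity.

Our error terms are nonnegative combinations of the systems~$\Psi^U$.
We record them with the commuting linear operators
$$\Dcal \Psi = \beta^u \sum_{U \subseteq N,\, |U| = u} \Psi^U, \qquad
\Rcal_\eps \Psi = \sum_{U \subseteq N,\, |U| \leq \eps n} \Psi^U, \qquad
\Kcal_j = \gamma + \Dcal + \Dcal^2 + \dots + \Dcal^j.$$
By~\eqref{eq:mass}, the coefficients of $\Dcal$ add up to at most~$1$.
Comparing coefficients, we also have
\begin{equation} \label{eq:operators}
    1 \leq \Rcal_\eps, \qquad \Rcal_\eps^2 \leq 9^{\eps n}\, \Rcal_{2\eps}, \qquad (1 + \Kcal_{j-1})(\gamma + \Dcal) \leq 3 \Kcal_j.
\end{equation}

The core of the proof is that a system cannot distinguish a coset of~$C_N$ from the whole space.

\begin{prop} \label{prop:main}
For all $0 \leq j \leq s+d$, $M \geq 1$ and $\eps \in (0, 1)$ there is $\ell_0$ such that the following holds if $n \geq \ell_0$ and the evaluation points are $(\kappa, \ell_0)$-generic.
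Let $N \subseteq [n]$ satisfy $k_N \geq \big(1 + \frac{j}{s+d}\big) \kappa n$, and let $W$ be a coset of~$C_N$ in $V = \F^N$.
Then every system $\Psi$ on~$N$ of level~$j$ and complexity~$M$ satisfies
$$|\Exp_W \Psi - \Exp_V \Psi| \leq e^{\eps n} \Exp_V \big[\Rcal_\eps \Kcal_j \Psi\big] + \eps^n.$$
\end{prop}

It is essential here that $\gamma$ and $\Dcal$ do not depend on $M$ or~$\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps > 0$ be a small constant, and take $\ell_0$ from Proposition~\ref{prop:main} with $j = s+d$ and $M = 1$.
By Theorem~\ref{thm:generic} we may assume that the points are $(\kappa, \ell_0)$-generic.
Fix a protocol and a secret~$x_0$, and note that $\mu \leq \Delta n$.

For each $\tau$, the number of parties outside $N_\tau$ is at most
$$\frac{d\mu}{\Delta + 1} \leq \frac{1 - \eta}{1 - \eta/2}\, t \leq (1 - \eta/2)\, t,$$
so that $k_{N_\tau} \geq \eta t/2 - 1 \geq 2\kappa n$.
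By (C1) the shares of these parties are uniform.
Once they are fixed, $\Psi_\tau$ becomes a system on~$N_\tau$ of level $s+d$ and complexity~$1$.
Applying the proposition and averaging, we get
$$|P_{x_0}(\tau) - P(\tau)| \leq e^{\eps n} \Exp_{\F^n} \big[\Rcal_\eps \Kcal_{s+d} \Psi_\tau\big] + \eps^n,$$
where the operators involve only subsets of~$N_\tau$.

Now $\Rcal_\eps \Dcal^i \Psi_\tau$ is $\beta^{iu}$ times the sum of $\Psi_\tau^{U_0 \cup \dots \cup U_i}$ over subsets of~$N_\tau$ with $|U_0| \leq \eps n$ and $|U_1| = \dots = |U_i| = u$.
For each such tuple of subsets of~$[n]$ we sum over~$\tau$ using Lemma~\ref{lem:count}.
Together with~\eqref{eq:mass}, this gives
$$\sum_\tau |P_{x_0}(\tau) - P(\tau)| \leq e^{\eps n}\, 2^{\Delta \eps n} \binom{n}{\leq \eps n} \Big( \gamma + \sum_{i \geq 1} 2^{-iu} \Big) + 2^{\Delta n} \eps^n.$$
The sum in parentheses is exponentially small at a rate independent of~$\eps$.
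For small enough~$\eps$ the right-hand side is therefore at most~$e^{-cn}$.
\end{proof}

\subsection{Proof that systems cannot detect the code}

We prove Proposition~\ref{prop:main} by induction on the level.
The plan is to replace the features of top level by random substitutes, which lowers the level.
We do not claim that this replacement preserves the mean of the system.
What we show is that the mean can be interpolated, by the same formula on $W$ and on~$V$, from hybrids in which only a few features keep their real values.

\subsubsection{Resolutions and hybrids}

\begin{definition}[Resolutions]
A \emph{resolution} of a system $\Psi$ consists of the following.
\begin{itemize}
    \item A set $\Sigma$ of \emph{sites}.
    Each site $\nu$ has a nonempty support $\supp \nu$ contained in some scope, and each scope contains the supports of at most~$D$ sites.
    \item For each site, a finite set $A_\nu$, a \emph{real value} $\pi_\nu(x) \in A_\nu$ and a \emph{free value} $\pi'_\nu(x, z_\nu) \in A_\nu$.
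    Here the $z_\nu$ are independent random variables, and both values depend on~$x$ only through the coordinates in $\supp \nu$.
    \item Functions $\Gamma_e: A \times \F^N \to [0, 1]$, where $A = \prod_\nu A_\nu$, such that $f_e(x) = \Gamma_e(\pi(x), x)$.
    The value $\Gamma_e(a, x)$ depends only on the $x_i$ with $i \in \sigma_e$ and the $a_\nu$ with $\supp \nu \subseteq \sigma_e$.
\end{itemize}
\end{definition}

Each party lies in the support of at most $\Delta D$ sites, so $|\Sigma| \leq \Delta D n$.
Write $\Gamma = \prod_e \Gamma_e$.
For $S \subseteq \Sigma$, let $\supp S$ be the union of the supports of its sites, and let $\pi^S(x, z) \in A$ consist of the real values on~$S$ and the free values elsewhere.
The corresponding \emph{hybrid} is
$$\Psi_S(x) = \Exp_z \Gamma\big(\pi^S(x, z), x\big),$$
so that $\Psi_\Sigma = \Psi$.
A resolution of $\Psi$ induces one of each~$\Psi^U$, by setting $\Gamma_e = 1$ when $\sigma_e$ meets~$U$; we denote the resulting product by~$\Gamma^U$.
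We extend the notation for hybrids linearly to combinations of the~$\Psi^U$.
Finally, for $X \in \{V, W\}$, M\"obius inversion defines numbers $b_X(\Psi, T)$ such that
$$\Exp_X \Psi_S = \sum_{T \subseteq S} b_X(\Psi, T) \qquad \text{for all } S \subseteq \Sigma.$$

\begin{lem} \label{lem:resolution}
Let $1 \leq j \leq s+d$, $M \geq 1$, $\theta \in (0, 1)$ and $0 < \delta \leq \kappa/(4d)$.
There are constants $M^*$, $L$ and $\ell$ such that the following holds for large~$n$ and $(\kappa, \ell)$-generic points.
Let $k_N \geq \kappa n$, and let $W$ be a coset of~$C_N$ in $V = \F^N$.
Then every system $\Psi$ on~$N$ of level~$j$ and complexity~$M$ has a resolution with the properties below, where $w = \lfloor \delta n \rfloor$ and the $\lambda_S$ are given by Lemma~\ref{lem:interp}.
\begin{enumerate}
    \item If $z$ and the coordinates in $\supp S$ are fixed, then the functions $\Gamma_e(\pi^S(x, z), x)$ form a system on $N \setminus \supp S$ of level $j-1$ and complexity~$M^*$.
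    \item $\sum_{|T| > w} |b_V(\Psi^U, T)| \leq \theta^n$ for every $U \subseteq N$.
    \item $\big| \sum_{|T| > w} b_W(\Psi, T) \big| \leq \theta^n + L \sum_S |\lambda_S| \Exp_W \big((\gamma + \Dcal)\Psi\big)_S$.
\end{enumerate}
\end{lem}

We first show how this lemma implies the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The case $j = 0$ is trivial, so let $j \geq 1$.
Put $\theta = \eps/10$.
Choose $\delta \leq \kappa/(4d)$ so small that
$$d\delta \leq \frac{\kappa}{s+d}, \qquad 2d\delta \leq \theta, \qquad \Lambda \leq 2^{w} \binom{\Delta D n}{\leq w} \leq e^{\theta n},$$
and take the resolution given by Lemma~\ref{lem:resolution}.
Below, $S$ and $S'$ range over sets of at most $w$ sites, and $U \subseteq N$ is arbitrary.

The coordinates in $\supp S$ are uniform on both $W$ and~$V$, and removing them lowers $k_N$ by at most $\kappa n/(s+d)$.
Fix them and~$z$.
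By \emph{Item~1} we may apply the induction hypothesis with parameters $(j-1, M^*, \theta)$.
The operators on $N \setminus \supp S$ are subsums of those on~$N$, so after averaging we obtain
\begin{equation} \label{eq:induction}
    \big|\Exp_W (\Psi^U)_S - \Exp_V (\Psi^U)_S\big| \leq e^{\theta n} \Exp_V \big(\Rcal_\theta \Kcal_{j-1} \Psi^U\big)_S + \theta^n.
\end{equation}

Next we bound the hybrids in terms of the real system:
\begin{equation} \label{eq:compare}
    \Exp_V (\Psi^U)_S \leq \Lambda \big( \Exp_V \Rcal_\theta \Psi^U + \theta^n \big).
\end{equation}
To see this, let $\Phi = \Psi^{U \cup \supp S}$.
No factor of $\Phi$ depends on a site in~$S$, so $(\Psi^U)_S \leq \Phi_S = \Phi_\emptyset$.
We have $\Exp_V \Phi_{\Sigma \setminus S'} = \sum_{T \cap S' = \emptyset} b_V(\Phi, T)$, and so the second identity of Lemma~\ref{lem:interp} and \emph{Item~2} give
$$\Exp_V \Phi_\emptyset = b_V(\Phi, \emptyset) \leq \sum_{S'} |\lambda_{S'}| \Exp_V \Phi_{\Sigma \setminus S'} + \Lambda \theta^n.$$
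Since $2dw \leq \theta n$, we also have $\Phi_{\Sigma \setminus S'} \leq \Psi^{U \cup \supp S \cup \supp S'} \leq \Rcal_\theta \Psi^U$.
This proves~\eqref{eq:compare}.

By the first identity of Lemma~\ref{lem:interp}, for $X \in \{V, W\}$ we have
$$\Exp_X \Psi = \sum_S \lambda_S \Exp_X \Psi_S + \sum_{|T| > w} b_X(\Psi, T).$$
Subtract these two formulas.
Using in turn \emph{Items~2} and~\emph{3}, then \eqref{eq:induction} with~\eqref{eq:operators}, and then~\eqref{eq:compare}, we find that
\begin{align*}
    |\Exp_W \Psi - \Exp_V \Psi|
    &\leq 2\theta^n + \sum_S |\lambda_S| \Big( |\Exp_W \Psi_S - \Exp_V \Psi_S| + L \Exp_W \big((\gamma + \Dcal)\Psi\big)_S \Big) \\
    &\leq (3 + 2L) \Lambda \theta^n + (1 + 3L)\, e^{\theta n} \sum_S |\lambda_S| \Exp_V \big(\Rcal_\theta \Kcal_j \Psi\big)_S \\
    &\leq (3 + 2L) \Lambda \theta^n + (1 + 3L)\, e^{\theta n} \Lambda^2 \Big( \Exp_V \Rcal_\theta^2 \Kcal_j \Psi + (j+1)\, 2^n \theta^n \Big).
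\end{align*}
In the last line we used that the coefficients of $\Rcal_\theta \Kcal_j$ add up to at most $(j+1)2^n$.
Now $\Lambda \leq e^{\theta n}$ and $\Rcal_\theta^2 \leq 9^{\theta n} \Rcal_\eps$, while $e^{3\theta} 9^\theta < e^\eps$ and $2\theta e^{3\theta} < \eps$.
As $L$ is a constant, the required bound follows for large~$n$.
\end{proof}

It remains to prove Lemma~\ref{lem:resolution}.
The levels above~$s$ and the polynomial levels need different arguments.

\subsubsection{Resolving arbitrary functions}

Here the free value is sampled from the conditional distribution of the real value, given a weak regularity partition in the sense of Frieze and Kannan~\cite{FK}.

\begin{proof}[Proof of Lemma~\ref{lem:resolution} for $j = s+r$ with $r \geq 1$]
The sites are the $r$-element subsets of the scopes, each being its own support; a scope contains at most $2^d \leq D$ of them.
Every feature used by~$\Psi$ which is not of level $j-1$ is a function of the coordinates in some site~$\nu$.
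Let $\pi_\nu(x) \in A_\nu = \F_p^{\Delta M}$ list the values of these features, padded with zeros.
We can then write $f_e(x) = \Gamma_e(\pi(x), x)$, where each $\Gamma_e(a, \cdot)$ is a $[0, 1]$-valued function of at most $M$ features of level $j-1$.

\medskip
\emph{The free values.}
Let $\zeta > 0$ be a small constant.
Given some features of level $j-1$ on~$\F^\nu$ and an element $c \in A_\nu$, let $g_{\nu, c}$ be the conditional expectation of $\one[\pi_\nu = c]$ with respect to these features, and put $v_{\nu, c} = \one[\pi_\nu = c] - g_{\nu, c}$.
We can choose at most $(d+1)\zeta^{-2}$ features so that
\begin{equation} \label{eq:weak}
    \Big| \Exp_{x \in \F^\nu} v_{\nu, c}(x)\, \omega(Q(x)) \prod_{i \in \nu} F_i(x_{\nu \setminus \{i\}}) \Big| \leq \zeta
\end{equation}
for all~$c$, all polynomials $Q$ of degree at most~$s$ and all $\{0, 1\}$-valued functions~$F_i$.
Indeed, if this fails then we add $Q$ and the $F_i$ to our features.
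This raises $\sum_c \Exp g_{\nu, c}^2$ by at least~$\zeta^2$, and that sum never exceeds~$1$.
By convexity, \eqref{eq:weak} then holds for all bounded complex~$F_i$ with $4^d \zeta$ in place of~$\zeta$.

Let $z_\nu$ be uniform in $[0, 1)$.
Cut $[0, 1)$ into consecutive intervals of lengths $g_{\nu, c}(x)$, $c \in A_\nu$, and let $\pi'_\nu(x, z_\nu)$ be the label of the interval containing~$z_\nu$.
For fixed $z_\nu$ this is a function of the chosen features, so \emph{Item~1} holds with $M^* = M + \lceil D(d+1)\zeta^{-2} \rceil$.

\medskip
\emph{The coefficients.}
For $X \in \{V, W\}$ we have
\begin{equation} \label{eq:bT}
    b_X(\Psi^U, T) = \sum_{a \in A} \Exp_{x \in X} \bigg[ \Gamma^U(a, x) \prod_{\nu \in T} v_{\nu, a_\nu}(x) \prod_{\nu \notin T} g_{\nu, a_\nu}(x) \bigg].
\end{equation}
Fix $a$ and a set $T$ with $|T| > w$.
The scopes meeting a given site cover at most $d^2\Delta$ parties, and so meet at most $d^2\Delta^2 D$ sites.
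We can therefore greedily select a set $T'$ of $m = \lceil \delta n/(d^2\Delta^2 D) \rceil$ sites from~$T$ such that no scope meets two of them.
Let $B_0$ be the union of the selected sites, and let $B$ be the union of the scopes which meet~$B_0$.
Then $|B| \leq d^2 \Delta m \leq \kappa n/2$.

Condition on the coordinates in $B \setminus B_0$.
For $\nu \in T'$, let $\varphi_\nu$ be the product of all those terms inside the brackets of~\eqref{eq:bT} whose scope or site meets~$\nu$.
This is now a bounded function on~$\F^\nu$.
Apart from $v_{\nu, a_\nu}$, it has two kinds of terms.
Those coming from other sites depend on proper subsets of~$\nu$, since all sites have the same size.
The others are at most $d\Delta$ functions $\Gamma_e(a, \cdot)$, whose product is a bounded function of at most $d\Delta M$ features of level $j-1$.
Expand this last function in characters of $\F_p^{d\Delta M}$ and apply~\eqref{eq:weak} to each term.
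We obtain
$$|\Exp \varphi_\nu\, \omega(Q)| \leq p^{d\Delta M} 4^d \zeta \qquad \text{whenever } \deg Q \leq s.$$
By Theorem~\ref{thm:inverse}, we can thus ensure that $\|\varphi_\nu\|_{U^{s+1}} \leq \zeta_0$ for any prescribed $\zeta_0 > 0$, by taking $\zeta$ small enough.

The remaining terms do not involve the coordinates in~$B_0$.
Assign each of them to a scope which contains its coordinates, and split the scopes into $s+1$ groups of nearly equal size.
The union $B_l$ of the $l$-th group has at most $d(\Delta n/s + 1) \leq \kappa n/2$ elements.
Let $C \in \{\F^N, C_N\}$ be the subspace of which $X$ is a coset, and let $H_l$ consist of the words of~$C$ that vanish on $(B \cup B_l) \setminus B_0$.
The remaining terms assigned to the $l$-th group are invariant under~$H_l$.

Since $|B \cup B_l| \leq k_N$, fact (C1) shows that a uniform element of~$H_l$ has a uniform restriction to~$B_0$, and so does the conditioned point~$x$.
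Lemma~\ref{lem:cs} applied to $\varphi = \prod_{\nu \in T'} \varphi_\nu$ then bounds the conditional expectation by $\prod_{\nu \in T'} \|\varphi_\nu\|_{U^{s+1}} \leq \zeta_0^m$.
Summing over $a$ and~$T$, we conclude that
$$\sum_{|T| > w} |b_X(\Psi^U, T)| \leq \big(2p^{\Delta M}\big)^{\Delta D n} \zeta_0^m \leq \theta^n$$
for a suitable constant~$\zeta_0$.
This gives \emph{Items~2} and~\emph{3}, with $L = 0$ and no condition on the evaluation points.
\end{proof}

\subsubsection{Resolving polynomials}

At the polynomial levels the code really can be detected, since it may satisfy identities such as $\sum_i c_i x_i^j = 0$.
We will show that, up to small changes, only boundedly many identities are visible to a given system, and that each has a small effect.

For a homogeneous polynomial $Q$ of degree $j < p$, let $\widetilde{Q}(h_1, \dots, h_j)$ be the symmetric $j$-linear form obtained by differencing $Q$ in the directions $h_1, \dots, h_j$.
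If $X$ is a coset of a subspace~$C$ and $Q'$ has degree less than~$j$, then Lemma~\ref{lem:cs} gives
\begin{equation} \label{eq:weyl}
    |\Exp_X \omega(Q + Q')|^{2^j} \leq \bias\big(\widetilde{Q}|_{C^j}\big).
\end{equation}

Let $\nu = \{i_1, \dots, i_j\}$ be a multiset of parties.
We say that $Q$ has \emph{type~$\nu$} if it is homogeneous in each~$x_i$, of degree equal to the multiplicity of $i$ in~$\nu$.
We write $Q^{[\nu]}$ for the restriction of $\widetilde{Q}$ to arguments $h_l$ which are supported on the single coordinate~$i_l$.
If $Q$ has type~$\nu$, then $Q(x)$ is a nonzero constant multiple of $Q^{[\nu]}(x_{i_1}, \dots, x_{i_j})$.
If it has any other type, then $Q^{[\nu]} = 0$.

\begin{proof}[Proof of Lemma~\ref{lem:resolution} for $1 \leq j \leq s$]
The sites are the multisets of size~$j$ whose support lies in a scope; there are at most $d^j \leq D$ for each scope.
Split each feature into its components of the various types of degree~$j$ and a remainder of lower degree.
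Let $\Pcal_\nu$ be the $\F_p$-span of the components of type~$\nu$, so that $\dim \Pcal_\nu \leq \Delta M$.
Then the following holds with $M' = M$:
\begin{itemize}
    \item[$(*)$] each $f_e$ is a function of the polynomials in the spaces $\Pcal_\nu$ with $\supp \nu \subseteq \sigma_e$, and of at most $M'$ polynomials on $\F^{\sigma_e}$ of degree less than~$j$.
\end{itemize}
Put $\ell = p^{\Delta^2 D M}$, $L = L(\kappa, \ell)$ and $\delta' = \delta/(2d^2\Delta^3 D)$.
Define $K = K(M')$ and $\zeta = \zeta(M')$ by
\begin{equation} \label{eq:constants}
    \ell\, p^{\Delta M'} e^{-K/2^j} = \theta \qquad \text{and} \qquad \zeta^{\delta'} = e^{-(L+1)K - 1}.
\end{equation}

\medskip
\emph{Step 1: regularization.}
We use the procedure of Green and Tao~\cite{GTpoly}, run at many sites in parallel.
Call a site \emph{regular} if $\bias(Q^{[\nu]}) \leq \zeta(M')$ for every nonzero $Q \in \Pcal_\nu$.
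This is automatic when $j = 1$.

Suppose that more than $\delta n/2$ sites are irregular, and pick an offending~$Q$ at each of them.
By Theorem~\ref{thm:tensors}$(ii)$, $Q$ is a function of at most $2R$ polynomials on $\F^{\supp \nu}$ of degree less than~$j$, where $R = R(p, j, \zeta(M'))$.
We may thus replace each such $\Pcal_\nu$ by a complement of the line spanned by~$Q$, and $(*)$ continues to hold with $M' + 2DR$ in place of~$M'$.

Such a round lowers $\sum_\nu \dim \Pcal_\nu \leq \Delta^2 D M n$ by more than $\delta n/2$.
After at most $2\Delta^2 D M/\delta$ rounds we therefore reach a stage with at most $\delta n/2$ irregular sites.
The final value of $M'$ is bounded by a constant~$M^*$, and from now on $K$ and $\zeta$ refer to this final value.

Let $A_\nu$ be the dual space of~$\Pcal_\nu$.
The real value $\pi_\nu(x)$ is evaluation at~$x$, and the free value is a uniform element of~$A_\nu$.
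The functions $\Gamma_e$ are given by~$(*)$, extended by zero to the combinations of values which do not occur.
\emph{Item~1} is then clear.

\medskip
\emph{Step 2: Fourier expansion.}
Let $\Xi = \bigoplus_\nu \Pcal_\nu$, so that $|\Xi| \leq \ell^n$.
For $\xi \in \Xi$ put $Q_\xi = \sum_\nu \xi_\nu$ and $T(\xi) = \{\nu : \xi_\nu \neq 0\}$.
The \emph{distance} between $\xi$ and $\xi'$ is $|T(\xi - \xi')|$.
Expand
$$\Gamma(a, x) = \sum_{\xi \in \Xi} \widehat{\Gamma}_\xi(x)\, \omega\Big(\sum_\nu a_\nu(\xi_\nu)\Big),
\qquad \text{and put} \qquad
B_X(\xi) = \Exp_X \big[\widehat{\Gamma}_\xi\, \omega(Q_\xi)\big].$$
Averaging over the free values kills every $\xi$ with $T(\xi) \not\subseteq S$.
Hence $b_X(\Psi, T) = \sum_{T(\xi) = T} B_X(\xi)$.

Let $C \in \{\F^N, C_N\}$ be the subspace of which $X$ is a coset.
Call $\xi$ \emph{resonant} for~$C$ if $\bias(\widetilde{Q}_\xi|_{C^j}) \geq e^{-Kn}$; in particular $0$ is resonant.
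Each $\widehat{\Gamma}_\xi$ is a bounded function of at most $\Delta M' n$ polynomials of degree less than~$j$.
It is thus a combination of at most $p^{\Delta M' n}$ phases~$\omega(Q')$ with $\deg Q' < j$ and bounded coefficients.
By \eqref{eq:weyl} and~\eqref{eq:constants},
\begin{equation} \label{eq:nonres}
    \sum_{\xi \text{ not resonant}} |B_X(\xi)| \leq \ell^n p^{\Delta M' n} e^{-Kn/2^j} = \theta^n.
\end{equation}
The same bound holds with $\Gamma^U$ in place of~$\Gamma$.

\medskip
\emph{Step 3: there are few resonances.}
For $\hbf = (h_1, \dots, h_{j-1})$, define $y^\xi(\hbf) \in \F^N$ by
$$\widetilde{Q}_\xi(\hbf, x) = \Tr \langle y^\xi(\hbf), x \rangle \qquad \text{for all } x \in \F^N.$$
The coordinate $y_i^\xi(\hbf)$ is $\F_p$-linear in~$\xi$, and depends only on those $\xi_\nu$ with $i \in \supp \nu$.
As a function of~$\hbf$ it depends only on the coordinates in the \emph{neighbourhood} of~$i$, meaning the union of the scopes which contain~$i$.

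\begin{claim}
Given at most $L+1$ elements which are resonant for~$C$, there is a single $\hbf \in C^{j-1}$ such that all of their vectors $y^\xi(\hbf)$ lie in~$C^\perp$, and $y^\xi(\hbf) \neq y^{\xi'}(\hbf)$ whenever $\xi$ and $\xi'$ are at distance greater than~$w$.
\end{claim}

To prove the claim, choose $\hbf \in C^{j-1}$ uniformly.
As $C$ is $\F$-linear, the event $y^\xi(\hbf) \in C^\perp$ says that $\widetilde{Q}_\xi(\hbf, \cdot)$ vanishes on~$C$, and so it has probability at least $e^{-Kn}$.
By Theorem~\ref{thm:tensors}$(i)$, these events hold simultaneously with probability at least $e^{-(L+1)Kn}$.
(For $j = 1$ they are deterministic.)

Now suppose that $\chi = \xi - \xi'$ has $|T(\chi)| > w$.
Then $T(\chi)$ contains more than $\delta n/2$ regular sites, whose supports cover at least $\delta n/(2\Delta D)$ parties.
Let $i$ lie in the support of such a site~$\nu$.
For $\hbf$ uniform in $(\F^N)^{j-1}$, the probability that $y_i^\chi(\hbf) = 0$ is the bias of $\widetilde{Q}_\chi$ with its last argument restricted to the coordinate~$i$.
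Restricting the other arguments as well, we see that this is at most $\bias(Q_\chi^{[\nu]}) = \bias(\chi_\nu^{[\nu]}) \leq \zeta$.

A neighbourhood has at most $d\Delta$ elements and meets the neighbourhoods of at most $(d\Delta)^2$ parties.
We can thus select $\lceil \delta' n \rceil$ of the covered parties with pairwise disjoint neighbourhoods, and the union of these has fewer than $\kappa n$ elements.
By (C1), for $\hbf$ uniform in $C^{j-1}$ the corresponding events $y_i^\chi(\hbf) = 0$ are independent, and each has probability at most~$\zeta$.
Therefore $y^\chi(\hbf) = 0$ with probability at most $\zeta^{\delta' n} = e^{-n} e^{-(L+1)Kn}$.
A union bound over the pairs $\xi, \xi'$ proves the claim.

\smallskip
For $C = \F^N$ we have $C^\perp = \{0\}$, so the claim applied to $\{0, \xi\}$ shows that every resonant~$\xi$ has $|T(\xi)| \leq w$.
Together with~\eqref{eq:nonres}, this proves \emph{Item~2}.

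For $C = C_N$, take a maximal set $Z \ni 0$ of resonant elements at pairwise distances greater than~$w$.
For fixed $\hbf$ and~$i$, the coordinate $y_i^\xi(\hbf)$ takes at most $(p^{\Delta M})^{\Delta D} = \ell$ values as $\xi$ varies.
The claim and the genericity of the points then imply that $|Z| \leq L$.
Moreover, for distinct $\xi, \xi' \in Z$ the claim yields a nonzero word $y^{\xi - \xi'}(\hbf)$ of $C_N^\perp$, which vanishes outside $\supp T(\xi - \xi')$.
By (C2),
\begin{equation} \label{eq:far}
    |\supp T(\xi - \xi')| > \kappa n.
\end{equation}
In particular their distance exceeds $\kappa n/d > 2w$.
The balls of radius~$w$ around the points of~$Z$ are thus disjoint, and by maximality they contain every resonant element.

For $\xi \in Z$ and $S \subseteq \Sigma$, let $\psi_\xi(S)$ be the sum of $B_W(\xi')$ over all $\xi'$ with $T(\xi' - \xi) \subseteq S$.
By Lemma~\ref{lem:interp}, the sum of $B_W$ over the ball around~$\xi$ equals $\sum_S \lambda_S \psi_\xi(S)$.
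With~\eqref{eq:nonres} we obtain
\begin{equation} \label{eq:balls}
    \Big| \sum_{|T| > w} b_W(\Psi, T) \Big| \leq \theta^n + \sum_{\xi \in Z \setminus \{0\}} \sum_S |\lambda_S|\, |\psi_\xi(S)|.
\end{equation}

\medskip
\emph{Step 4: each resonance has a small effect.}
Fix $\xi \in Z \setminus \{0\}$ and a set $S$ with $|S| \leq w$.
Let $a_\nu = \pi_\nu(x)$ for $\nu \in S$, and let $a_\nu$ be uniform for $\nu \notin S$.
By orthogonality of characters,
$$\psi_\xi(S) = \Exp_{x \in W} \bigg[ \omega\Big(\sum_{\nu \notin S} \xi_\nu(x)\Big) \Exp_a \Big[ \Gamma(a, x)\, \omega\Big(-\sum_{\nu \notin S} a_\nu(\xi_\nu)\Big) \Big] \bigg].$$
By~\eqref{eq:far}, the set $\supp T(\xi) \setminus \supp S$ has at least $\kappa n/2$ elements.
It therefore contains a set $I$ of $2u$ parties, no two of which lie in a common scope.

Fix~$x$, and fix $a_\nu$ for all sites whose support misses~$I$.
The other variables split into independent uniform blocks $a^{(i)} = (a_\nu)_{\nu:\, i \in \supp \nu}$, one for each $i \in I$, and our character is nontrivial on every block.
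We can write
$$\Gamma(a, x) = \Gamma^I(a, x) \prod_{i \in I} \varphi_i(a^{(i)}),$$
where $\Gamma^I$ is now a constant and $\varphi_i$ is the product of the $\Gamma_e$ with $i \in \sigma_e$.

If $\Exp \varphi_i \geq \beta$ for at least $u$ indices, then by Lemma~\ref{lem:dense} the conditional expectation of $\Gamma$ times the character has modulus at most $\gamma$ times that of~$\Gamma$.
Otherwise there is a set $U \subseteq I$ of $u$ indices with $\Exp \varphi_i < \beta$, and the modulus is at most $\beta^u$ times the conditional expectation of~$\Gamma^U$.
Adding the bounds for all the cases and averaging, we get
$$|\psi_\xi(S)| \leq \Exp_W \big((\gamma + \Dcal)\Psi\big)_S.$$
Substituting this into~\eqref{eq:balls} proves \emph{Item~3}.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and hence of Theorem~\ref{thm:main}.

\section{High thresholds and arbitrary evaluation points}

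When the threshold is high, we can afford to reveal all shares outside a set of parties who never collude with each other.
What remains is a product of functions of single shares, to which the Cauchy--Schwarz argument of Benhamouda et al.~\cite{BDIR} applies.
The set of parties has to depend on the transcript, and we control this dependence by choosing it at random.

\begin{restateB}
Let $m = 2^{-5\Delta - 22}\, n/d$.
If $p \geq 2^{2\Delta + 6}$ and $n + 1 - m \leq t \leq n$, then Shamir's scheme is $2e^{-m}$-secure against all $(d, \mu)$-protocols with $\mu \leq \Delta n/(4d)$.
\end{restateB}

\begin{proof}
In this proof we put $r = n - k = n-t+1$, $u = \lfloor n/(4d\Delta) \rfloor$ and $\beta = 2^{-2\Delta - 4} \geq 4/p$.
Since $1 \leq r \leq m$, we have $u \geq n/(8d\Delta) \geq 12m \geq 12r$.

Call a set $U$ of $u$ parties \emph{isolated} for~$\tau$ if $U \subseteq N_\tau$ and no coalition of~$\tau$ contains two elements of~$U$.
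At most $d\mu/\Delta \leq n/4$ parties lie outside~$N_\tau$.
If we choose the elements of $U$ one at a time, then the earlier choices rule out at most $d\Delta u \leq n/4$ further parties.
A uniformly random $u$-set is therefore isolated with probability at least~$2^{-u}$.

Fix $\tau$ and an isolated set~$U$.
As $k_U = u - r \geq 0$, the shares outside $U$ are uniform.
After conditioning on them, $\Psi_\tau^U$ is a constant and
$$\Psi_\tau(x) = \Psi_\tau^U \prod_{i \in U} \varphi_i(x_i)$$
for some functions $\varphi_i: \F \to \{0, 1\}$.
The remaining shares are uniform on a coset $W$ of~$C_U$.
Write $\delta_i = \Exp \varphi_i$ and $\widehat{\varphi}_i(y) = \Exp_x \varphi_i(x)\, \omega(-\Tr(xy))$.
By Poisson summation,
$$\mathcal{E} := \Big| \Exp_W \prod_{i \in U} \varphi_i(x_i) - \prod_{i \in U} \delta_i \Big| \leq \sum_{y \in C_U^\perp \setminus \{0\}} \prod_{i \in U} |\widehat{\varphi}_i(y_i)|.$$
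Call an index \emph{dense} if $\delta_i \geq \beta$.

Suppose first that at least $u/2$ indices are dense, and choose two disjoint sets $B_1, B_2$ of $r$ dense indices.
By (C2), each $y$ in the sum has fewer than $r$ zero coordinates.
It is thus nonzero on at least $u/2 - 3r \geq u/4$ dense indices outside $B_1 \cup B_2$, and Lemma~\ref{lem:dense} gives
$$\prod_{i \in U \setminus (B_1 \cup B_2)} |\widehat{\varphi}_i(y_i)| \leq e^{-\beta^2 u/64} \prod_{i \in U \setminus (B_1 \cup B_2)} \delta_i.$$
A word of $C_U^\perp$ is determined by its restriction to either $B_1$ or~$B_2$.
By Cauchy--Schwarz and Parseval's identity,
$$\sum_{y \in C_U^\perp} \prod_{i \in B_1 \cup B_2} |\widehat{\varphi}_i(y_i)| \leq \prod_{i \in B_1 \cup B_2} \delta_i^{1/2} \leq \beta^{-r} \prod_{i \in B_1 \cup B_2} \delta_i.$$
In this case we conclude that $\mathcal{E} \leq \beta^{-r} e^{-\beta^2 u/64} \prod_{i \in U} \delta_i$.

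Otherwise there are $\lceil u/2 \rceil \leq k_U$ indices which are not dense.
The corresponding coordinates are independent and uniform on~$W$.
Both terms in the definition of $\mathcal{E}$ then lie in $[0, \beta^{u/2}]$, and so $\mathcal{E} \leq \beta^{u/2}$.

We now average over the shares outside~$U$, and then over the isolated sets.
With $\Exp_U$ denoting the average over \emph{all} $u$-sets, we obtain
$$|P_{x_0}(\tau) - P(\tau)| \leq \beta^{-r} e^{-\beta^2 u/64} P(\tau) + 2^u \beta^{u/2} \Exp_U \Big[ \one[U \subseteq N_\tau] \Exp_{\F^n} \Psi_\tau^U \Big].$$
Summing over $\tau$ and using Lemma~\ref{lem:count} gives
$$\sum_\tau |P_{x_0}(\tau) - P(\tau)| \leq \beta^{-r} e^{-\beta^2 u/64} + 2^u \beta^{u/2}\, 2^{\Delta u} = \beta^{-r} e^{-\beta^2 u/64} + 2^{-u}.$$
Finally, since $\Delta^2 \leq 2^{\Delta + 1}$, we have
$$\frac{\beta^2 u}{128} \geq \frac{16 \cdot 2^\Delta m}{\Delta} \geq 8\Delta m \geq r \ln(1/\beta).$$
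Each of the two terms above is therefore at most~$e^{-m}$, which proves the theorem.
\end{proof}

\end{document}
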